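\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\OPT}{OPT}

\title{Optimal Polynomial-Time Approximations for Fair $k$-Min-Sum-Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
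The $k$-min-sum-radii problem ($k$-MSR) asks for a partition of a finite metric space into at most $k$ clusters whose radii have the smallest possible sum. We study it under mergeable constraints: every cluster must be feasible, and the union of two disjoint feasible clusters is feasible. This class contains the usual notions of group fairness. Carta, Drexler, Hennes, R\"osner and Schmidt gave a $(6+\eps)$-approximation in FPT time with parameter $k$, and the best factor known so far is $2+\eps$, also in FPT time.

We give a randomized $(4/3+\eps)$-approximation for every mergeable constraint. For fixed $\eps$ it runs in polynomial time, with $k$ part of the input. The factor is optimal, since beating $4/3$ is NP-hard already for $k=2$ and exact fairness with overlapping groups. For fairness with any number of disjoint groups, and for uniform lower bounds, we obtain a randomized polynomial-time approximation scheme.
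\end{abstract}

\section{Introduction}

Center-based clustering objectives differ in how they combine the sizes of the clusters. The $k$-center objective looks only at the largest radius. The \emph{$k$-min-sum-radii} objective adds up all radii, and so it rewards merging clusters that overlap heavily. Its approximability was unclear for a long time. A line of work from Charikar and Panigrahy~\cite{CP} to Buchem et al.~\cite{BERW} reached the factor $3+\eps$, and very recently Grandoni, Gupta and Yadav~\cite{GGYb} found a randomized polynomial-time approximation scheme (PTAS).

In \emph{fair} clustering, introduced by Chierichetti et al.~\cite{CKLV}, the points belong to protected groups, and each cluster has to represent these groups in prescribed proportions. The union of two disjoint fair clusters is fair. Constraints with this property are called \emph{mergeable}~\cite{AS}. A lower bound on the cluster size is another example.

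\paragraph*{Known Guarantees}
Carta et al.~\cite{CDHRS} gave a $(6-\frac3k+\eps)$-approximation for $k$-MSR with mergeable constraints in FPT time. Bandyapadhyay and Chen~\cite{BC} lowered the factor to $4+\eps$. Gadekar~\cite{Gad} lowered it to $\frac83+\eps$, and to $2+\eps$ when an assignment subroutine is available. Grandoni, Gupta and Yadav~\cite{GGYa} obtained $2+\eps$ for all mergeable constraints. These algorithms all take time exponential in $k$. In polynomial time, constant factors were known for special cases, see Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{The best approximation factors for $k$-MSR in general metrics that we are aware of. The algorithms in the last column are randomized and run in polynomial time.}\label{tab}
\begin{tabular}{@{}llll@{}}
\toprule
Constraint & FPT in $k$ & Polynomial time & This paper\\
\midrule
None & $1+\eps$~\cite{GGYa} & $1+\eps$~\cite{GGYb} & $1+\eps$\\
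Uniform lower bounds & $2+\eps$~\cite{Gad,GGYa} & $3.5+\eps$~\cite{BERW} & $1+\eps$\\
Fairness, disjoint groups & $2+\eps$~\cite{Gad,GGYa} & $O(1)$, special cases~\cite{NBC} & $1+\eps$\\
Any mergeable constraint & $2+\eps$~\cite{GGYa} & -- & $4/3+\eps$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Our Results}
We determine the best possible factor and remove the exponential dependence on $k$.
\begin{itemize}
\item Every mergeable constraint admits a randomized $(4/3+\eps)$-approximation in polynomial time (Theorem~\ref{thm:main}). The algorithm accesses the constraint only by testing clusters for feasibility.
\item There is a randomized PTAS for fairness with any number of disjoint groups, and for uniform lower bounds (Theorem~\ref{thm:ptas}). The constraints are met exactly. This covers every fairness notion listed in~\cite{CDHRS}.
\item For general mergeable constraints, every factor below $4/3$ is NP-hard to achieve, even for $k=2$ and points on a line (Theorem~\ref{thm:hard}).
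\end{itemize}
The running time is $n^{2^{O(\eps^{-6})}}$. Unlike in the earlier FPT algorithms for mergeable constraints, the exponent depends on $\eps$. For approximation schemes some such dependence is to be expected, as $k$-MSR has no $(1+\eps)$-approximation in time $f(k,\eps)\,n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[2]$~\cite{Gad}.

\paragraph*{Main Technical Contribution}
Without constraints, a clustering is just a cover by balls, and the PTAS of~\cite{GGYb} can afford to cut some balls and pay for them twice. With constraints, a single misplaced point can make a cluster infeasible. Our subproblems therefore have to be \emph{exact} unions of clusters of a good solution. We show that the clusters of a near-optimal solution can be grouped into \emph{blocks}, each of which is a Boolean combination of constantly many balls. We then show that a partition into such blocks can be optimized over in polynomial time.

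\paragraph*{More Insight into the Scheme}
Any sphere around a large cluster may cut tiny clusters, any sphere around those may cut tinier ones, and so on. To end this regress, we let centers lie on segments between input points, where intersecting balls can be merged without loss. For a suitably relaxed optimum, repeated merging then stops quickly and gives a ball that cuts no small cluster. We build the blocks from such balls. A choice of radii that keeps new boundaries away from old ones ensures that only constantly many earlier balls matter for each block.

To find the blocks, we use random ball carving. A round of carving with $N$ centers cuts only constantly many blocks with probability $N^{-O(1)}$. Repeating it polynomially often on each of $\log n$ scales would take quasi-polynomial time. We carve the populous regions first, so that a part pays for many repetitions only when it loses many points. The numbers of repetitions then multiply to a polynomial.

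\paragraph*{Related Work}
Cutting by balls and guessing the few clusters that are cut goes back to the quasi-polynomial scheme of Gibson et al.~\cite{GKKPV}. Dynamic programs over hierarchical partitions that exploit the local sparsity of an optimum appear in~\cite{BBGHa,GGYb}. Growing a ball and charging the growth to the absorbed clusters is used in~\cite{GGYa}. We do not use the Lagrangian relaxation or the bipoint rounding of~\cite{GGYb}, whose running time of $n^{2^{O(1/\eps)}}$ is better than ours in the unconstrained case. Carving with exponentially distributed radii is due to Linial and Saks~\cite{LS} and Bartal~\cite{Bar}, and telescoping local point counts over scales is familiar from~\cite{FRT,MN}. Turning the connected components of a ball cover into feasible clusters is the approach of~\cite{CDHRS}. The loss of $4/3$ in this step is also the ratio between the two guarantees in~\cite{Gad}, and we do not claim it as new. For mergeable constraints in doubling metrics, see~\cite{BBGHb}.

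\section{Getting Started}

\paragraph*{Defining the $k$-MSR Problem}
We are given a set $P$ of $n\ge2$ points, a metric $d$ and a number $k\le n$. The radius of $C\subseteq P$ is $\rad(C)=\min_{c\in P}\max_{p\in C}d(c,p)$. A \emph{clustering} is a partition of $P$ into at most $k$ clusters, and its cost is the sum of their radii. We write $d(S,S')$ for the smallest distance between two sets. A set $S$ \emph{cuts} $C$ if $C$ has points both inside and outside $S$. An \emph{ordinary ball} is a set $B(c,R)=\{p\in P: d(c,p)\le R\}$ with $c\in P$. There are at most $n^2$ non-empty ones. Constants in $O(\cdot)$ are absolute, and we assume $\eps\le1/24$.

\paragraph*{Fairness}
Given groups $\Gamma_1,\dots,\Gamma_m\subseteq P$ and numbers $\ell_h\le u_h$, a cluster $C$ is \emph{$(\ell,u)$-fair}~\cite{BCFN,Ber} if $\ell_h|C|\le|C\cap\Gamma_h|\le u_h|C|$ for all $h$. \emph{Exact fairness} is the case $\ell_h=u_h=|\Gamma_h|/n$. Ratio balance for two colors and exact balance for many colors are special cases as well.

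\paragraph*{Mergeable Constraints}
\begin{definition}
A \emph{mergeable constraint} is a family $\cF$ of subsets of $P$, called feasible, that contains the union of any two disjoint members. A clustering is feasible if all its clusters are.
\end{definition}
We assume that membership in $\cF$ can be tested in polynomial time, and that $P\in\cF$, as otherwise there is no solution. Let $\OPT$ be the least cost of a feasible clustering. Two clusters with the same center can be merged at no cost, so the centers may be taken to be distinct.

This is the definition of~\cite{GGYa}, and it covers all examples in~\cite{CDHRS}. The definitions in~\cite{CDHRS,Gad} are worded in terms of whole clusterings, which literally also allows conditions that couple different clusters. Our results do not extend to those, and no constant factor is possible for them in polynomial time unless $\mathrm P=\mathrm{NP}$. Indeed, take a Set Cover instance, represent each set by two points at distance $1$, place these pairs far apart, let $k=n$, and accept a clustering if the unseparated pairs form a cover.

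\subsection{Rounding the Distances}\label{sec:round}
As in~\cite{GGYa,GGYb}, we first bound the aspect ratio. The case $\OPT=0$ is recognized by testing the partition into singletons. Otherwise we try all candidates for the largest radius $r^*$ of an optimal solution. Put $u=\eps r^*/n$ and $\Delta=\lceil5n^2/\eps\rceil$, and use the metric $d'=\min\{\Delta,\lceil d/u\rceil\}$. Its optimum is at most $\OPT/u+n\le(1+\eps)\OPT/u<\Delta/2$. Hence a $2$-approximation for $d'$ uses no truncated distance, and its cost under $d$ is at most $u$ times its cost under $d'$. At the price of a factor $1+\eps$, we assume from now on that all nonzero distances are integers in $[1,\Delta]$.

\subsection{Covering Connected Balls}
\begin{lemma}\label{lem:conn}
Let $S\subseteq P$, and consider ordinary balls such that the incidence graph between these balls and the points of $S$ is connected and every point of $S$ is covered. If the radii have sum $\Sigma$ and maximum $R$, then
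\[\rad(S)\le\min\{2\Sigma-R,\ \Sigma+R/2\}\le\tfrac43\Sigma.\]
\end{lemma}
\begin{proof}
Take a spanning tree of the incidence graph, and give each edge the radius of its ball as length. If we identify each ball with its center, tree distances are at least the distances under $d$. A path uses at most two edges of each ball, and only one edge of a ball at which it starts. So the center of the largest ball is within $2\Sigma-R$ of all nodes. The midpoint of a longest path is within $\Sigma$ of all nodes and within $R/2$ of some node, which gives the second bound. Finally, $\frac13(2\Sigma-R)+\frac23(\Sigma+R/2)=\frac43\Sigma$.
\end{proof}

\subsection{A Relaxed Optimum Solution}
The following relaxation is used only in the analysis. Join every two points $a,b\in P$ by a segment of length $d(a,b)$. Let $X$ be the resulting network with its shortest path metric, which extends $d$. For $z\in X$, the \emph{ball} $B(z,R)$ is the set $\{p\in P:d(z,p)\le R\}$, remembered together with its center and radius. If $z$ lies on the segment $ab$ at distance $h$ from $a$, then
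\[B(z,R)=B(a,R-h)\cup B(b,R-d(a,b)+h).\]
So every ball is a union of at most two ordinary balls.

We call $B(z,R)$ \emph{anchored} if $d(z,P)\le\eps R$. The \emph{weight} $w(C)$ of a non-empty set $C\subseteq P$ is the least radius of an anchored ball containing it, and $z_C$ is the center of such a ball. We have $w(C)\le\rad(C)$ and $\diam(C)\le2w(C)$. For a family $\cS$ of sets, $w(\cS)$ is the sum of their weights.

Fix a feasible clustering $\cA$ that minimizes $w(\cA)$ and, subject to that, has the fewest clusters. Then $w(\cA)\le\OPT$. Since merging clusters preserves feasibility, we get the following.

\begin{observation}\label{obs}
If the clusters in $\cS\subseteq\cA$ all lie inside an anchored ball of radius $R$, then $w(\cS)\le R$, and the inequality is strict if $|\cS|\ge2$. In particular, $w(\cS)\le\diam(\bigcup\cS)$.
\end{observation}

\begin{lemma}\label{lem:closure}
Let $\cD\subseteq\cA$ consist of clusters of weight at most $\tau$, and let $C_0\in\cD$. There is a ball $Z=B(z,R)\supseteq C_0$ with $R\le\tau/\eps^2$ such that
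\begin{enumerate}
\item[(i)] $Z$ cuts no cluster of $\cD$, and the clusters of $\cD$ inside $Z$ have total weight $R$;
\item[(ii)] for all $t\ge0$, the clusters of $\cD$ inside $B(z,R+t)$ but not inside $Z$ have total weight at most $t$.
\end{enumerate}
We call $Z$ a \emph{closure} of $C_0$.
\end{lemma}
\begin{proof}
We maintain a ball $B(z,R)$ and a family $\cS\subseteq\cD$ of clusters inside it with $w(\cS)=R$. Start with $\cS=\{C_0\}$ and $z=z_{C_0}$, and apply the following steps as long as possible.

\emph{Shift.} If $C\in\cD\setminus\cS$ meets the ball, then $d(z,z_C)\le R+w(C)$. Move $z$ along a shortest path towards $z_C$ by $\min\{w(C),d(z,z_C)\}$, increase $R$ by $w(C)$, and add $C$ to $\cS$. The new ball contains $C$ and the old ball.

\emph{Grow.} If for some $t\ge0$ the clusters of $\cD\setminus\cS$ inside $B(z,R+t)$ have total weight $t'>t$, add them to $\cS$ and increase $R$ by $t'$.

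Each step enlarges $\cS$, so the process ends, and then (i) and (ii) hold. It remains to bound $R$. By Observation~\ref{obs}, after every step the ball is not anchored, that is,
\begin{equation}\label{eq:unanch}
\eps R<d(z,P).
\end{equation}
Initially $d(z,P)\le\tau$ and $R\le\tau$. Consider the last state with $d(z,P)\le\tau$. In it, $R\le\tau/\eps$. If it is the final state, we are done.

Otherwise the next step is a shift along a shortest path of length at most $\tau/\eps+\tau$, both ends of which are within $\tau$ of $P$. The new center lies on a segment $e$, in the part at distance more than $\tau$ from both endpoints. The path has to traverse this whole part, so $e$ has length at most $\tau/\eps+3\tau\le2\tau/\eps$. All later centers are more than $\tau$ away from $P$, and a shift moves the center by at most $\tau$. So they stay on $e$. In the final state, \eqref{eq:unanch} gives $\eps R<\tau/\eps$.
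\end{proof}

\section{Algorithm for $k$-Min-Sum-Radii with Mergeable Constraints}

This section proves the following theorem. The approximation scheme follows in Section~\ref{sec:ptas}, and the matching lower bound in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a randomized algorithm for $k$-MSR with any mergeable constraint that runs in time $n^{2^{O(\eps^{-6})}}$, always returns a feasible clustering, and with probability at least $1/2$ returns one of cost at most $(\frac43+\eps)\OPT$.
\end{theorem}

The probability can be amplified by repetition. Section~\ref{sec:blocks} groups the clusters of $\cA$ into blocks. Section~\ref{sec:tree} samples a tree of partitions, without knowledge of the blocks, that contains a hierarchy compatible with them. Section~\ref{sec:dp} clusters the single blocks and combines the results by dynamic programming.

\subsection{Grouping the Optimum into Blocks}\label{sec:blocks}

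If $K$ is a union of clusters of $\cA$, let $\cA[K]$ be the family of these clusters.

\begin{proposition}\label{prop:blocks}
There are a number $T=2^{O(\eps^{-6})}$, depending only on $\eps$, and a partition $\cK$ of $P$ into \emph{blocks}, each a union of clusters of $\cA$, with the following properties.
\begin{enumerate}
\item[(B1)] Every block belongs to the family $\cB$ of all sets $Y\setminus Y'$, where $Y$ and $Y'$ are unions of at most $T$ ordinary balls.
\item[(B2)] For every block $K$ there are at most $\min\{T,|\cA[K]|\}$ ordinary balls of total radius at most $(1+12\eps)\,w(\cA[K])$ such that each cluster of $\cA[K]$ lies inside one of them.
\item[(B3)] Let $s>0$, and let $S\subseteq P$ have diameter at most $s$. Among the blocks meeting $S$, those of diameter at most $s$ have total diameter at most $9s$, and at most $T$ have diameter more than $s$.
\end{enumerate}
\end{proposition}

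We construct the blocks in rounds. Let $\cR$ be the family of remaining clusters, initially $\cA$. A round begins by choosing a \emph{seed} $C^*\in\cR$ of largest weight $\sigma$. If $\sigma=0$, all remaining clusters are singletons. We then make each of them a block and stop. Otherwise we proceed as follows, using the constants
\[\kappa=2^{21}/\eps^2,\qquad M=2^{\lceil8\kappa^2/\eps^2\rceil}.\]

\begin{lemma}\label{lem:cores}
There are numbers $\tau$ and $f\ge\kappa\tau$, a family $\cG\subseteq\cR$ containing $C^*$, and $q\le|\cG|$ anchored balls $B(z_i,R_i)$, called \emph{cores}, such that each cluster of $\cG$ lies inside a core and the following hold for $g=w(\cG)$ and $H=\bigcup_iB(z_i,R_i+4f)$.
\begin{enumerate}
\item[(a)] $\sum_i(R_i+4f)\le(1+10\eps)g$ and $\diam(H)\le3g$.
\item[(b)] Every cluster of $\cR\setminus\cG$ that meets $H$ has weight at most $\tau$.
\item[(c)] For all $i$ and $t\ge0$, the clusters of $\cR$ inside $B(z_i,R_i+t)$ but not inside $B(z_i,R_i)$ have total weight at most $t+f$.
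\item[(d)] $q\le M$, $\ \sigma/M\le\tau\le\sigma$, and $\sigma\le g\le M\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_0=\kappa\sigma/\eps$, and let $\cN$ be the family of clusters of $\cR$ within distance $3g_0$ of $C^*$. They lie in an ordinary ball of radius $3g_0+4\sigma$, so $w(\cN)\le4g_0$. Let $n_h$ count those of weight more than $2^{-h}\sigma$. Then $\sum_{h\ge1}2^{-h}\sigma n_h\le2w(\cN)\le8g_0$. So for some $1\le h\le\log_2M$, the values $\tau=2^{-h}\sigma$ and $f=\kappa\tau$ satisfy $fn_h\le\eps\sigma$. In particular, $n_h\le M$.

Join two of these $n_h$ clusters if their enlarged balls $B(z_C,w(C)+4f)$ share a point. Let $\cG_0$ be the connected component of $C^*$.

\emph{Case 1: $w(\cG_0)\le g_0$.} Take $\cG=\cG_0$, with the cores $B(z_C,w(C))$ for $C\in\cG$. The enlarged radii sum to at most $g+4\eps\sigma$. Since the enlarged balls are connected, $\diam(H)\le2(1+4\eps)g\le3g$, which proves (a). A cluster of $\cR$ of weight more than $\tau$ that meets $H$ therefore lies in $\cN$, and thus in $\cG_0$. This proves (b). The anchored ball $B(z_C,w(C)+t)$ contains $C$, so Observation~\ref{obs} gives (c).

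\emph{Case 2: $w(\cG_0)>g_0$.} Take a connected subfamily $\cG\ni C^*$ with $g_0<g\le g_0+\sigma$. Move the center of each of its enlarged balls to a nearest point of $P$, increasing the radius by $\eps w(C)$. The radii are now at most $2\sigma$ and sum to at most $(1+\eps)g+4\eps\sigma$. By Lemma~\ref{lem:conn}, $\bigcup\cG$ lies in an ordinary ball of radius $(1+\eps)g+2\sigma\le(1+2\eps)g$. We use this ball, with $R_1=(1+2\eps)g$, as the only core. We redefine $\tau=\sigma$ and $f=2\eps g\ge\kappa\tau$. Then (a) and (b) are immediate. The clusters inside $B(z_1,R_1+t)$ weigh at most $R_1+t$, of which $g$ is due to $\cG$. This gives (c).

In both cases (d) follows from the choice of $M$.
\end{proof}

Call the clusters of $\cR$ of weight at most $\tau$ \emph{small}, and let $\cD$ be their family. For each core we will choose a radius $\rho_i\in[R_i+f,R_i+2f]$. For each small cluster cut by $B(z_i,\rho_i)$, we take a closure with respect to $\cD$. These closures and the ball $B(z_i,\rho_i)$ itself \emph{belong to core $i$}. Together, over all $i$, they are the \emph{balls of the round}. Let $Y$ be their union.

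A closure has radius at most $\tau/\eps^2\le f/2$. So all balls belonging to core $i$ are subsets of $B(z_i,R_i+3f)$, and $Y\subseteq H$. Moreover,
\begin{equation}\label{eq:clean}
\text{every cluster of $\cR$ that meets $Y$ lies inside a single ball of the round.}
\end{equation}
This is clear for clusters of $\cG$. Any other such cluster is small by (b). If it meets a closure, it lies inside that closure. If it meets $B(z_i,\rho_i)$, it lies inside this ball or inside its own closure.

The block of the round is the union of the clusters in \eqref{eq:clean}, and we delete them from $\cR$. Thus the block equals $Y$ minus the balls of earlier rounds.

We now choose the radii. Let $\cE$ be the family of balls of earlier rounds within distance $8g$ of $C^*$. For a fixed core $i$, say that $\rho$ \emph{touches} $E\in\cE$ if there are a point $p\in P$ and a number $t\le20\tau/\eps^2$ of the form $2^a$, $a\in\mathbb Z$, such that
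\[|d(z_i,p)-\rho|\le t,\qquad d(p,E)\le t,\qquad w(\{C\in\cR:C\subseteq B(p,t)\})\ge t/20.\]
Here and in the next lemma, $\cR$ refers to the start of the round.

\begin{lemma}\label{lem:radii}
The radii can be chosen in every round such that the following hold.
\begin{enumerate}
\item[(R1)] Each $B(z_i,\rho_i)$ cuts at most $32$ small clusters.
\item[(R2)] For every ball $B(z,R)$ of the round and all $t>0$, the clusters that remain after the round and lie inside $B(z,R+t)$ have total weight at most $32t$.
\item[(R3)] Each $\rho_i$ touches at most half of the balls in $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction over the rounds. Fix $i$ and draw $\rho_i$ uniformly from $[R_i+f,R_i+2f]$. We show that each of the three conditions fails for this core with probability at most $1/4$. Let $\cC$ be the family of clusters of $\cR$ inside $B(z_i,R_i+3f)$ but not inside the core. By (c), $w(\cC)\le4f$.

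\emph{(R1).} A small cluster $C$ can be cut only if $C\in\cC$, and then with probability at most $2w(C)/f$. The expected number of cut clusters is at most $8$, and Markov's inequality applies.

\emph{(R2).} First consider $B(z_i,\rho_i)$. The clusters that remain after the round are disjoint from it. For $t\ge f$, (c) bounds their weight by $3f+t\le4t$. For $t<f$ they belong to $\cC$. Define a measure $\nu$ on $\mathbb R$ by placing mass $w(C)$ at $\max_{p\in C}d(z_i,p)$ for each $C\in\cC$. A violation implies $\nu((\rho_i,\rho_i+t])>32t$ for some $t>0$. By the Hardy--Littlewood maximal inequality on the line, the set of such $\rho_i$ has Lebesgue measure at most $2\nu(\mathbb R)/32\le f/4$.

For a closure $B(z,R)$ belonging to core $i$, condition (R2) always holds. If all clusters in question are small, this follows from Lemma~\ref{lem:closure}(ii). Otherwise one of them avoids $H$ by (b). Since $B(z,R+t)\subseteq B(z_i,\rho_i+2R+t)\subseteq B(z_i,R_i+3f+t)$, this forces $t>f\ge2R$. Observation~\ref{obs} then bounds their weight by $2(R+t)\le3t$.

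\emph{(R3).} Fix $E=B(z,R)\in\cE$ and a value of $t$. Let $\cC'$ be the family of clusters of $\cR$ inside $B(z,R+2t)$. By (R2) for the round of $E$, we have $w(\cC')\le64t$. Mark one point in each cluster of $\cC'$. If $\rho$ touches $E$ with this $t$, then the clusters of $\cC'$ whose marked point $y$ satisfies $|d(z_i,y)-\rho|\le2t$ weigh at least $t/20$. Each cluster is counted for an interval of values $\rho$ of length $4t$. So the set of these $\rho$ has measure at most $64t\cdot4t/(t/20)=5120t$. Summing over $t$ gives at most $5120\cdot40\tau/\eps^2\le f/8$. Hence each ball of $\cE$ is touched with probability at most $1/8$, and Markov's inequality applies again.
\end{proof}

By (R1), a round has at most $33M$ balls. From now on we index the objects of round $j$ as $C_j^*,\sigma_j,\tau_j,g_j,\cG_j,H_j,\cE_j$. The next lemma is the reason for (R3).

\begin{lemma}\label{lem:few}
In every round $j$, we have $|\cE_j|=O(M^4)$.
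\end{lemma}
\begin{proof}
Call an earlier round $h$ \emph{old} if $\sigma_h>5M^2\sigma_j$. If a round $h$ that is not old contributes to $\cE_j$, then its seed has weight at least $\sigma_j$ and lies within distance $8g_j+3g_h=O(M^3\sigma_j)$ of $C_j^*$. By Observation~\ref{obs} there are $O(M^3)$ such rounds, and they contribute $O(M^4)$ balls.

If no old round contributes, we are done. Otherwise let $h$ be the last old round that contributes. Let $E'\in\cE_j$ be one of its balls, belonging to the core with center $z_i$ and chosen radius $\rho_i$. By (d), we have $g_j\le\tau_h$ and $g_j\le g_h/5$. We claim that every $E\in\cE_j$ from a round before $h$ lies in $\cE_h$ and is touched by $\rho_i$.

Going from $E$ through $C_j^*$ and $E'\subseteq H_h$ to $C_h^*$ gives
\[d(E,C_h^*)\le8g_j+2\sigma_j+8g_j+3g_h\le8g_h,\]
so $E\in\cE_h$. Next, pick $p\in C_j^*$ with $d(p,E')\le8g_j$. Let $R'$ be the radius of $E'$ if $E'$ is a closure, and let $R'=0$ otherwise. Put $u=\max\{g_j,R'\}\le\tau_h/\eps^2$, and let $t\in[10u,20u)$ be a power of two. We check the three conditions for touching.

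First, $|d(z_i,p)-\rho_i|\le8g_j+2R'\le t$. If $E'=B(z_i,\rho_i)$, this holds because $p\notin E'$. If $E'$ is a closure, it holds because $E'$ has diameter at most $2R'$ and contains a cluster cut by $B(z_i,\rho_i)$. Second, $d(p,E)\le8g_j+2\sigma_j\le t$. Third, $B(p,t)$ contains the clusters of $\cG_j$, which weigh $g_j$. If $E'$ is a closure, $B(p,t)$ also contains $E'$, and hence clusters of weight $R'$. All these clusters are present at the start of round $h$, so their weight is at least $u\ge t/20$. This proves the claim.

By (R3), the rounds before $h$ contribute at most $|\cE_h|/2$ balls. Therefore $|\cE_j|\le|\cE_h|/2+O(M^4)$, and induction on $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Let $T$ be a sufficiently large constant multiple of $M^4$. The singleton blocks of the last stage satisfy (B1) and (B2), and they do not contribute to (B3). Consider the block $K_j$ of round $j$.

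Every earlier ball that meets $H_j$ belongs to $\cE_j$. So $K_j$ is a union of at most $33M$ balls minus a union of $|\cE_j|$ balls. Each ball is a union of at most two ordinary balls, so Lemma~\ref{lem:few} gives (B1).

By \eqref{eq:clean}, each cluster of $K_j$ lies in some $B(z_i,R_i+3f)$. Moving $z_i$ to a nearest point of $P$ increases this radius by at most $\eps R_i$. By (a), the total radius is then at most $(1+\eps)(1+10\eps)g_j$. Since $q\le|\cG_j|$ and $\cG_j\subseteq\cA[K_j]$, we get (B2).

For (B3), note that $\diam(K_j)\le3g_j\le3w(\cA[K_j])$. The blocks of diameter at most $s$ that meet $S$ have a union of diameter at most $3s$. By Observation~\ref{obs}, their diameters sum to at most $9s$. Among the blocks of larger diameter that meet $S$, let $K_j$ be the last one. Then $s\le3g_j$. Each of the others has a ball within distance $s+3g_j\le6g_j$ of $C_j^*$, so there are at most $|\cE_j|$ others.
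\end{proof}

\subsection{Selection of Candidate Partitions}\label{sec:tree}

We now describe the random part of the algorithm. Let $s_\ell=\Delta/16^\ell$, and let $L$ be the first index with $s_L<1$. A \emph{cell} of level $\ell$ will be a set of diameter at most $s_\ell$. The cell of level $0$ is $P$, and the cells of level $L$ are single points.

Consider a cell $U$ of level $\ell<L$, and put $s=s_\ell$ and $r=s/128$. We choose centers $x_1,x_2,\dots$ greedily. Among the points $x\in U$ at distance more than $r$ from all previous centers, the next center maximizes $|U\cap B(x,r/2)|$. We stop when there is no such point. Given radii $\rho_j\in[r,4r]$, the $j$-th \emph{piece} is $U\cap B(x_j,\rho_j)$ minus all earlier pieces. The pieces partition $U$ and have diameter at most $8r=s_{\ell+1}$. The non-empty ones are cells of level $\ell+1$.

The radii are drawn in batches. Put $N_{-1}=0$ and $N_b=2^{2^b}$ for $b\ge0$. Batch $b$ consists of the centers $x_j$ with $N_{b-1}<j\le N_b$. A \emph{node} is a tuple $(U,\ell,b,V)$, where $V\subseteq U$ is the non-empty set of points left over by the batches before $b$. A \emph{trial} at this node draws, independently for each center of batch $b$,
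\[\rho_j=\min\{4r,\ r+\xi_j\},\qquad\text{where $\xi_j$ is exponential with rate }\beta=\frac{2\ln N_b}{r}.\]
The trial partitions $V$ among its \emph{children}. There is a child $(U',\ell+1,0,U')$ for each non-empty piece $U'$ of the batch, and a child $(U,\ell,b+1,V')$ if a non-empty set $V'$ is left over.

The root is $(P,0,0,P)$, and the nodes of level $L$ are leaves. Every other node has an infinite sequence of independent trials, numbered $1,2,\dots$. The \emph{price} of a node is the product of the trial numbers on the path from the root to it. With $\Psi=16\Delta n^8$ and $c_1=18434$, the algorithm generates exactly the nodes of price at most $4n\Psi^{c_1}$. All children of a trial have the same price, so a trial is generated completely or not at all.

\begin{lemma}\label{lem:size}
Along every path from the root to a leaf, the product of the values $N_b$ of the inner nodes is at most $\Psi$. The number of generated nodes is $(n/\eps)^{O(1)}$.
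\end{lemma}
\begin{proof}
Let $U_0\supseteq\dots\supseteq U_L$ be the cells on the path, where $U_{\ell+1}$ is piece number $j_\ell$ of $U_\ell$, and put $U_{L+1}=U_L$. Fix $\ell$ and write $j=j_\ell$. The sets $U_\ell\cap B(x_i,r/2)$ are disjoint and their sizes do not increase with $i$, so the $j$-th has at most $|U_\ell|/j$ points. Every point $y\in U_{\ell+1}$ was a candidate for $x_j$, so also $|U_\ell\cap B(y,r/2)|\le|U_\ell|/j$. As $\diam(U_{\ell+2})\le r/2$, we get $j_\ell\le|U_\ell|/|U_{\ell+2}|$. Hence $\prod_\ell j_\ell\le n^2$.

If $j_\ell$ lies in batch $b$, then level $\ell$ contributes $N_0\cdots N_b\le N_b^2\le(2j_\ell)^4$. The whole product is at most $16^Ln^8\le\Psi$.

In particular, a path has at most $\log_2\Psi$ inner nodes. A node is determined by one point of its set $V$ and its sequence of trial numbers. The number of sequences of length $i$ with product at most $\Pi$ is at most $\Pi^2(\sum_{t\ge1}t^{-2})^i\le\Pi^22^i$. For $\Pi=4n\Psi^{c_1}$, there are thus at most $2n\Pi^2\Psi$ nodes.
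\end{proof}

Since distances are integers, only $\lfloor\rho_j\rfloor$ matters. It can be sampled in polynomial time up to an exponentially small error, which we ignore.

For the analysis, we walk down the tree along \emph{successful} trials, defined next, and \emph{remove} some blocks of $\cK$ on the way. Blocks not yet removed are \emph{active}. We maintain that an active block meeting the set $V$ of the current node is contained in $V$. We use the absolute constants $c_0=2304\cdot4608$ and $\delta\le1/128$, where $\delta$ is so small that
\[c_2:=c_0\bigl(1+\log_{16}(1/\delta)\bigr)\quad\text{satisfies}\quad 6\cdot128\,\delta c_2\le1/4.\]

On entering a cell $U$ of level $\ell<L$, we remove all active blocks in $U$ of diameter more than $\delta s$. By (B3), the other active blocks in $U$ have total diameter at most $9s=1152r$. A block is \emph{stray} for $U$ if it meets $U$, has diameter at most $\delta s$, and was removed before we entered $U$.

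We view a trial as a sequence of steps, one for each center. An active block in $U$ is \emph{open} if it has not yet been placed in a piece. Step $j$ is \emph{light} if the open blocks meeting $B(x_j,2r)$ have total diameter less than $r/2$, and \emph{heavy} otherwise.
\begin{itemize}
\item A light step succeeds if $\xi_j\le r$ and $B(x_j,\rho_j)$ cuts no open block.
\item A heavy step succeeds if $2r\le\xi_j\le3r$, the ball $B(x_j,\rho_j)$ cuts at most $4608$ open blocks, and each of these is at distance more than $\delta s$ from every stray block. The blocks that it cuts are then removed.
\end{itemize}
A trial is successful if all its steps succeed. This maintains the invariant.

\begin{lemma}\label{lem:removed}
On a walk along successful trials, every cell of level less than $L$ has at most $c_2$ stray blocks. At all times, at most $T':=T+9/\delta+c_2+c_0$ removed blocks meet the current set $V$.
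\end{lemma}
\begin{proof}
A successful heavy step has $\rho_j\ge3r\ge2r+\delta s$, so it places open blocks of total diameter at least $r/2$ in its piece. Hence a cell has at most $2304$ heavy steps over all its batches, and they remove at most $c_0$ blocks.

Let $U$ have level $\ell$. Its stray blocks were too small to be removed on entering an earlier cell, so they were removed by heavy steps at levels $\ell'<\ell$. At most $\log_{16}(1/\delta)$ of these levels satisfy $\delta s_{\ell'}<s_\ell$. Of the other levels, at most one contributes. Indeed, suppose that stray blocks $K'$ and $K''$ of $U$ were removed at levels $\ell'<\ell''$ with $\delta s_{\ell''}\ge s_\ell$. Then $K'$ was also stray for the cell of level $\ell''$. So $d(K',K'')>\delta s_{\ell''}\ge s_\ell$, although both blocks meet $U$. This proves the first claim.

By (B3), at most $T+9/\delta$ blocks of diameter more than $\delta s$ meet $U$. Any other removed block meeting $U$ is stray or was removed by a heavy step in $U$. At a leaf, only one block meets $V$.
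\end{proof}

\begin{lemma}\label{lem:success}
At a node $(U,\ell,b,V)$ reached along successful trials, each trial is successful with probability at least $N_b^{-c_1}$.
\end{lemma}
\begin{proof}
Write $N=N_b$. Let $D_j$ be the total diameter of the open blocks that step $j$ places in its piece, and let $I_j$ indicate that the step succeeds. We claim that, given any successful outcome of the previous steps,
\begin{equation}\label{eq:step}
\mathbb E\bigl[I_j\,e^{8\beta D_j}\bigr]\ge1-1/N.
\end{equation}
A block $K$ is cut by $B(x_j,\rho)$ only for $\rho$ in an interval of length at most $\diam(K)$.

Suppose that the step is light, and let $G\subseteq[0,r]$ be the set of values $\xi$ for which it succeeds. Its measure is $|G|\ge r/2$. If $\xi\in G$, then every open block that would be cut at a smaller value lies inside the ball. Hence $D_j\ge|[0,\xi]\setminus G|$, and the left side of \eqref{eq:step} is at least
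\[\int_G\beta e^{-\beta\xi}e^{\beta|[0,\xi]\setminus G|}\,d\xi=\int_G\beta e^{-\beta|[0,\xi]\cap G|}\,d\xi=1-e^{-\beta|G|}\ge1-1/N.\]

Suppose that the step is heavy. The values $\rho\in[3r,4r]$ that cut more than $4608$ open blocks have measure at most $1152r/4608=r/4$. Fix a point $p$ in each stray block, and exclude also the values with $|\rho-d(x_j,p)|\le3\delta s$. These have measure at most $6\delta sc_2\le r/4$. For any other $\rho$, the points $y$ of cut open blocks satisfy $|d(x_j,y)-\rho|\le\delta s$, while the points of stray blocks satisfy $|d(x_j,y)-\rho|>2\delta s$. So the step succeeds on a set of measure at least $r/2$, which has probability at least
\[\tfrac r2\,\beta e^{-3\beta r}=\ln N\cdot e^{-3\beta r}\ge e^{-4\beta r}.\]
On success, $D_j\ge r/2$. This proves \eqref{eq:step}.

A trial has at most $N$ steps, so \eqref{eq:step} gives $\mathbb E[\prod_jI_je^{8\beta D_j}]\ge(1-1/N)^N\ge1/4$. Since $\sum_jD_j\le1152r$, the success probability is at least $\frac14e^{-9216\beta r}=\frac14N^{-18432}\ge N^{-c_1}$.
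\end{proof}

Starting at the root, follow at each node its first successful trial to all children of that trial. We call the resulting tree the \emph{good hierarchy}. It exists almost surely.

\begin{lemma}\label{lem:good}
With probability at least $3/4$, all nodes of the good hierarchy are generated.
\end{lemma}
\begin{proof}
Fix $p\in P$ and consider the nodes of the good hierarchy that contain $p$. Let $t_i$ be the number of the trial followed at the $i$-th of them, and let $N^{(i)}$ be its value $N_b$. The trials at the earlier nodes determine $N^{(i)}$. Given these trials, $t_i$ is geometric with mean at most $(N^{(i)})^{c_1}$ by Lemma~\ref{lem:success}. Hence $\mathbb E[\prod_it_i/(N^{(i)})^{c_1}]\le1$. By Lemma~\ref{lem:size}, the expected price of the leaf containing $p$ is at most $\Psi^{c_1}$. It exceeds $4n\Psi^{c_1}$ with probability at most $1/(4n)$. A union bound over $p$ completes the proof.
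\end{proof}

\subsection{Finding the Assignment}\label{sec:dp}

We first treat single sets $K\in\cB$. For each $k'\le k$, enumerate all lists of at most $\min\{T,k'\}$ ordinary balls that cover $K$. Partition $K$ according to the connected components of the incidence graph between the balls and the points of $K$, and keep this partition if all its parts are feasible. Let $F_0(K,k')$ be the least cost of a partition kept, or $\infty$ if there is none.

\begin{lemma}\label{lem:base}
Every block $K\in\cK$ satisfies $F_0(K,|\cA[K]|)\le\frac43(1+12\eps)\,w(\cA[K])$.
\end{lemma}
\begin{proof}
Consider the list from (B2). Each cluster of $\cA[K]$ lies inside one ball, and hence inside one component. So every part is a union of clusters of $\cA$ and is feasible. Lemma~\ref{lem:conn} bounds the cost.
\end{proof}

We combine these solutions by dynamic programming. A \emph{state} of a generated node $v$ with set $V$ is any set obtained from $V$ by deleting a union of at most $T'$ members of $\cB$. For each state $Q$ and each $0\le k'\le k$, we compute a value $F(v,Q,k')$. We put $F(v,\emptyset,k')=0$. For $Q\neq\emptyset$, we take the minimum over the following options, or $\infty$ if none applies.
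\begin{enumerate}
\item \emph{Remove a set.} Choose a non-empty $K\in\cB$ with $K\subseteq Q$ such that $Q\setminus K$ is a state of $v$, and choose $k''\le k'$. The value is $F_0(K,k'')+F(v,Q\setminus K,k'-k'')$.
\item \emph{Split.} Choose a generated trial of $v$, with children $v_i$ and sets $V_i$, such that each $Q\cap V_i$ is a state of $v_i$. The value is the minimum of $\sum_iF(v_i,Q\cap V_i,k_i)$ subject to $\sum_ik_i\le k'$. It is computed by the usual knapsack recursion.
\end{enumerate}
We process the nodes bottom-up, and the states of a node by increasing size. Every finite value is the cost of a partition of $Q$ into at most $k'$ feasible clusters. The algorithm returns the partition for $F(\mathrm{root},P,k)$, or $\{P\}$ if this value is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is always feasible. Suppose that the good hierarchy is generated, which by Lemma~\ref{lem:good} has probability at least $3/4$. For a node $v$ of this hierarchy, let $Q_v$ be the union of the active blocks in its set when we arrive at $v$. By (B1) and Lemma~\ref{lem:removed}, $Q_v$ is a state of $v$. We claim that
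\begin{equation}\label{eq:dp}
F(v,Q_v,|\cA[Q_v]|)\le\sum_{K\in\cK,\ K\subseteq Q_v}F_0(K,|\cA[K]|).
\end{equation}
At a leaf, $Q_v$ is empty or a singleton block, and the claim is clear. At an inner node, apply option~1 to each block removed at $v$, either on entering the cell or in a heavy step of the successful trial. By Lemma~\ref{lem:removed}, all intermediate sets are states. The trial splits the rest into the sets $Q_{v_i}$ of its children. Option~2 and induction give \eqref{eq:dp}.

At the root, \eqref{eq:dp} and Lemma~\ref{lem:base} bound the cost by $\frac43(1+12\eps)w(\cA)\le\frac43(1+12\eps)\OPT$. This is at most $2\OPT$, as Section~\ref{sec:round} requires. Undoing the rounding and rescaling $\eps$ gives the factor $\frac43+\eps$.

We have $|\cB|=n^{O(T)}$, so each node has $n^{O(TT')}$ states. There are $(n/\eps)^{O(1)}$ nodes by Lemma~\ref{lem:size}, and computing $F_0$ takes time $n^{O(T)}$. The total running time is $n^{2^{O(\eps^{-6})}}$.
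\end{proof}

\subsubsection{Fairness with Disjoint Groups and Uniform Lower Bounds}\label{sec:ptas}

The factor $4/3$ is lost only in Lemma~\ref{lem:base}. It disappears if we can solve the following \emph{assignment problem}. Given $K\subseteq P$ and $q$ ordinary balls, assign each point of $K$ to a ball containing it such that every ball receives a feasible set or nothing, or report that this is impossible.

\begin{theorem}\label{thm:ptas}
If the assignment problem for a mergeable constraint can be solved in polynomial time for every fixed $q$, then $k$-MSR with this constraint has a randomized PTAS. In particular, there is a randomized $(1+\eps)$-approximation in time $n^{2^{O(\eps^{-6})}}$ for $(\ell,u)$-fairness with any number of disjoint groups, for uniform lower bounds, and for both together.
\end{theorem}
\begin{proof}
When computing $F_0$, we solve the assignment problem for each list of balls instead of taking connected components. For a block and its list from (B2), a solution exists: give each cluster of $\cA[K]$ to a ball containing it, and use mergeability. Its cost is at most the sum of the radii in the list. So Lemma~\ref{lem:base} holds without the factor $4/3$, and the rest of the proof is unchanged.

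For the stated constraints, we may assume that every point has a group, by adding a group with bounds $0$ and $1$. Enumerate the numbers $n_1,\dots,n_q$ of points given to the balls, where $\sum_in_i=|K|$ and each $n_i$ is zero or meets the lower bound. Build a flow network in which each point of $K$ supplies one unit. A point of $\Gamma_h$ has an arc to the vertex $(i,h)$ if it lies in ball $i$. The arc from $(i,h)$ to a sink with demand $n_i$ must carry between $\lceil\ell_hn_i\rceil$ and $\lfloor u_hn_i\rfloor$ units. The integral feasible flows are exactly the valid assignments with these sizes. This takes time $n^{O(q)}$.
\end{proof}

\subsubsection{Fairness with Overlapping Groups}\label{sec:hard}

Fairness remains mergeable when the groups overlap, so Theorem~\ref{thm:main} applies. We show that its factor cannot be improved there.

\begin{theorem}\label{thm:hard}
For every $\eps>0$ and every fixed $k\ge2$, it is NP-hard to approximate $k$-MSR under exact fairness with overlapping groups within $4/3-\eps$, even for points on the real line.
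\end{theorem}
\begin{proof}
We reduce from positive 2-in-4-SAT, where each clause is a list of four variables of which exactly two must be true. This problem is NP-complete by Schaefer's dichotomy theorem~\cite{Sch}.

Fix a small $\eta\in(0,1)$. Create points $p_{-2},p_0,p_3,p_4$ at the positions given by their indices. For each variable $x$, create eight points $x^1,\dots,x^4,\bar x^1,\dots,\bar x^4$. All variable points have distinct positions in $[2,2+\eta]$. The groups are $\{p_{-2},p_4\}$, $\{p_0,p_3\}$, all pairs $\{x^i,\bar x^j\}$, and the set $\{x_1^1,x_2^2,x_3^3,x_4^4\}$ for each clause $(x_1,x_2,x_3,x_4)$.

The first group forces every fair cluster to have $n/2$ or $n$ points. So a feasible clustering other than $\{P\}$ consists of two halves, each containing exactly half of every group. For each variable $x$, the points $x^i$ then lie in one half and the points $\bar x^j$ in the other. This defines a satisfying assignment. Hence, if the formula is unsatisfiable, the optimum is $\rad(P)=4$.

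Conversely, given a satisfying assignment, form one cluster from $p_{-2}$, $p_0$, the points $x^i$ of true variables and the points $\bar x^i$ of false variables. All other points form the second cluster. Both clusters are fair. With centers $p_0$ and $p_3$, their radii are at most $2+\eta$ and $1$. The gap $4/(3+\eta)$ exceeds $4/3-\eps$ for small $\eta$.
\end{proof}

Thus, unless $\mathrm{NP}=\mathrm{RP}$, no randomized algorithm beats the factor $4/3$ for all mergeable constraints, even if its running time is only required to be polynomial for each fixed $k$.

\end{document}
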